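# Logarithmic contact resistance and the accuracy of the fractional diffusion equation for an open harmonic chain with momentum exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonic chain of $N$ oscillators with fixed ends, momentum exchanges at rate $\gamma$, and a Langevin bath at each end. Kundu, Bernardin, Saito, Kundu and Dhar described its temperature by a fractional diffusion equation obtained from a formal continuum limit. We prove this description site by site, for every bounded initial profile and uniformly for times $t\ge\tau_0N^{3/2}$, and we compute its first correction. The correction has size $\log N/\sqrt N$ and does not depend on the coupling to the baths. It acts as a resistance $\frac4\pi(1-2\gamma^2)\log N$ at each contact. We also prove the Green–Kubo identity that these authors conjectured for a general fractional power.

## 1. Introduction

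According to Fourier's law, a bar of length $N$ has a thermal resistance proportional to $N$, to which its contacts add a constant. One-dimensional chains that conserve momentum typically violate this law, and their temperature is expected to follow a fractional diffusion equation. That equation is non-local, so the effect of the contacts is much less clear. Since simulations are done at finite $N$, one would like to know how accurate the equation is and what it leaves out.

The standard test case is the harmonic chain with momentum exchange (HCME) [1]. On the infinite line, the fractional equation was proved by Jara, Komorowski and Olla [2]. For fixed ends and Langevin baths, Lepri, Mejía-Monasterio and Politi found the leading steady state and relaxation through a formal continuum limit [3, 4]. Kundu, Bernardin, Saito, Kundu and Dhar [5] recast this as a fractional equation on an interval and solved it by an eigenfunction expansion. Finite-size deviations are visible in the numerical data of these works, and [3] notes that the scaling of the first corrections is unknown.

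The strongest rigorous result for the open chain that we know of is due to Komorowski and Olla [6]. For free ends they prove weak convergence of the averaged energy profile at finite macroscopic times, without a rate. They remark that their method also applies to fixed ends. Finite-size corrections have been studied for phenomenological Lévy walks [7] but, to our knowledge, have not been derived for the chain.

Here we obtain the sharp rate and the next term for fixed ends. The results and the plan are as follows.

- In Sec. 2 we state the two main theorems. They give the steady state and the time evolution up to and including order $\log N/\sqrt N$.
- In Sec. 3 we reduce the dynamics exactly to a renewal equation with a positive kernel.
- In Sec. 4 we treat the steady state as a resistor network and prove that
$$\frac{T_L-T_R}{J_N}=\frac{8(\sqrt8-1)\zeta(3/2)}{\pi^{3/2}}\sqrt{\gamma N}+\frac8\pi(1-2\gamma^2)\log N+O(1).$$
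- In Sec. 5 we prove the time-dependent expansion.
- In Sec. 6 we prove the Green–Kubo identity left open in [5], and in Sec. 7 we conclude. Three technical lemmas are proved in the appendices.

## 2. Model, earlier results and main theorems

Put $n=N+1$ and $q_0=q_n=0$. With unit masses and unit oscillator frequency, the equations of motion are $\dot q_x=p_x$ and
$$\dot p_x=q_{x+1}-2q_x+q_{x-1}+\delta_{x1}\big(\sqrt{2\lambda T_L}\,\eta_L-\lambda p_1\big)+\delta_{xN}\big(\sqrt{2\lambda T_R}\,\eta_R-\lambda p_N\big),$$
for $1\le x\le N$, where $\eta_{L,R}$ are independent white noises. Each pair of neighbours also exchanges momenta at rate $\gamma$. The parameters $\gamma,\lambda>0$ are arbitrary. We write $T_x(t)=\langle p_x(t)^2\rangle$, $\overline T=(T_L+T_R)/2$ and $\delta T=T_L-T_R$. The steady current is $J_N=\lambda(T_L-T_1^{ss})$.

Bond $i\in\{0,\dots,N\}$ has stretch $r_i=q_{i+1}-q_i$ and occupies the cell $[i/n,(i+1)/n)$, with midpoint $y_i$. The bonds $1,\dots,N-1$ are called interior. For bonds and sites alike, we set
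$$d_i=\min(i+1,n-i),\qquad \ell_i=\log(en/d_i).$$

Let $T^0:[0,1]\to(0,T_{\max}]$ be measurable, with cell averages $T^0_i$, and let $T_L,T_R\le T_{\max}$. The chain starts from the local Gibbs density proportional to $\exp(-\sum_i r_i^2/2T_i^0-\sum_xp_x^2/2T_x^0)$. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $\gamma$, $\lambda$, $T_{\max}$ and a fixed $\tau_0>0$. In the proofs we may take $n$ large.

### 2.1 The fractional equation

The equation of [5] is $\partial_\tau T=-\bar\kappa\,\mathbb LT$, with $\tau=t/n^{3/2}$, $\bar\kappa=(8\gamma)^{-1/2}$ and boundary values $T_L,T_R$. The operator $\bar\kappa\mathbb L$ corresponds to the quadratic form $\bar\kappa\sum_m(\pi m)^{3/2}f_m^2$, where $f_m$ are the coefficients of $f$ in the basis $\sqrt2\cos\pi my$. Define
$$g(y)=\sum_{m\ge1}\frac{\cos\pi my}{\bar\kappa(\pi m)^{3/2}},\qquad \mathcal N(y,y')=g(y-y')+g(y+y'),$$
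$$R=2[\mathcal N(0,0)-\mathcal N(0,1)]=\frac{8(\sqrt8-1)\zeta(3/2)\sqrt\gamma}{\pi^{3/2}},\qquad \Theta(y)=\frac{\mathcal N(y,0)-\mathcal N(y,1)}R. \tag{1}$$
The steady profile of [3, 5] is $T_{ss}=\overline T+\delta T\,\Theta$, and the scaled current is $\delta T/R$.

With $\overline{\mathcal N}(y)=\frac12[\mathcal N(y,0)+\mathcal N(y,1)]$, the inverse of $\bar\kappa\mathbb L$ with Dirichlet conditions has kernel
$$\mathcal G(y,y')=\mathcal N(y,y')-\overline{\mathcal N}(y)-\overline{\mathcal N}(y')+\overline{\mathcal N}(0)-R\,\Theta(y)\Theta(y'). \tag{2}$$
Indeed, $\mathcal G(\cdot,y')$ vanishes at both ends, and the form pairs it with any $f$ vanishing there to give $f(y')$. If $(\mu_k,\psi_k)$ are the Dirichlet eigenpairs of $\mathbb L$ and $f^0=T^0-T_{ss}$, the solution given in [5] is
$$T(y,\tau)=T_{ss}(y)+\sum_k\langle\psi_k,f^0\rangle e^{-\bar\kappa\mu_k\tau}\psi_k(y).$$

### 2.2 Main results

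The small parameter is
$$\varepsilon=\frac4\pi(1-2\gamma^2)\frac{\log n}{\sqrt n}.$$

**Theorem 1 (steady state).** *For $\delta T\neq0$,*
$$\frac{\delta T}{J_N}=R\sqrt N+\frac8\pi(1-2\gamma^2)\log N+O(1). \tag{3}$$
*For every site $x$,*
$$T_x^{ss}=\overline T+\delta T\Big(1-\frac{2\varepsilon}R\Big)\Theta(x/n)+O\Big(\frac{\ell_x}{\sqrt n}\Big). \tag{4}$$

To state the time-dependent result, put $U_{L,R}=\frac12\pm\Theta$. The scaled fluxes entering from the baths are $\mathcal J_{L,R}(\tau)=\pm\delta T/R+\langle U_{L,R},\partial_\tau T\rangle$. Let $T^{(1)}$ solve the fractional equation with zero initial data and boundary values $-\mathcal J_L,-\mathcal J_R$. Equivalently,
$$T^{(1)}+\mathcal G\,\partial_\tau T^{(1)}=-\mathcal J_LU_L-\mathcal J_RU_R .$$
The fluxes can be singular at $\tau=0$, so we take the Laplace solution as the definition. Let $\mathcal G_1=|U_L\rangle\langle U_L|+|U_R\rangle\langle U_R|$ and
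$$F_0=(1+\sigma\mathcal G)^{-1}\mathcal Gf^0,\qquad F_1=(1+\sigma\mathcal G)^{-1}\Big[\frac{2\,\delta T}R\,\mathcal G\Theta+\mathcal G_1(f^0-\sigma F_0)\Big].$$
Let $\mathcal C$ be the contour $\operatorname{Re}\sigma=-\bar\kappa\mu_1/2-|\operatorname{Im}\sigma|$, oriented upwards. By the spectral theorem, $(1+\sigma\mathcal G)^{-1}$ is uniformly bounded in $L^2$ on and to the right of $\mathcal C$. Then
$$T=T_{ss}+\int_{\mathcal C}e^{\sigma\tau}F_0\,\frac{d\sigma}{2\pi\mathrm i},\qquad T^{(1)}=-\frac{2\,\delta T}R\,\Theta+\int_{\mathcal C}e^{\sigma\tau}F_1\,\frac{d\sigma}{2\pi\mathrm i}. \tag{5}$$

**Theorem 2 (time evolution).** *For every site $x$ and every $\tau\ge\tau_0$,*
$$\big|T_x(n^{3/2}\tau)-T(x/n,\tau)-\varepsilon\,T^{(1)}(x/n,\tau)\big|\le C\,\frac{\ell_x}{\sqrt n}.$$

The equation of [5] therefore holds with error $O(\log N/\sqrt N)$, uniformly up to the walls and up to infinite time. In the bulk $\ell_x=O(1)$, so (4) shows that this rate is exact when $\delta T\ne0$ and $2\gamma^2\neq1$. To first order, $T+\varepsilon T^{(1)}$ obeys the Robin condition $T_L-T(0,\tau)=\varepsilon\mathcal J_L$, and likewise at the right end. This is the contact resistance $\varepsilon\sqrt n$.

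## 3. An exact renewal equation

For velocity flips, it is known that the noise acts on second moments like self-consistent reservoirs [8], and that this leads to a renewal equation for the temperature [9]. We apply that idea with the reservoirs attached to bonds. The result is an exact counterpart of the Lévy walk pictures of [10, 11].

Let $g_i=e_{i+1}-e_i\in\mathbb R^N$, with $e_0=e_n=0$, and let $(\nabla p)_i=g_i\cdot p$. Put $\gamma_i=\gamma$ on interior bonds and $\gamma_0=\gamma_N=\lambda$. Define
$$\Gamma=\sum_i\gamma_ig_ig_i^T,\qquad A(r,p)=(\nabla p,\,-\nabla^Tr-\Gamma p),\qquad u_i=(0,g_i).$$
The state lies in $H=\{(r,p):\sum r_i=0\}$, and $P$ denotes the orthogonal projection onto $H$. Both $A$ and $A^T$ vanish on $H^\perp$. Conjugating $A$ by $p\to-p$ gives $A^T$.

An exchange across bond $i$ is the map $1-u_iu_i^T$. Hence the matrix $\mathbf C$ of second moments obeys
$$\dot{\mathbf C}=A\mathbf C+\mathbf CA^T+\sum_i2\gamma_i\theta_i\,u_iu_i^T. \tag{6}$$
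Here $\theta_i=\frac12\langle(p_{i+1}-p_i)^2\rangle$ on interior bonds, while $\theta_0=T_L$ and $\theta_N=T_R$.

Let $v_\alpha$ be the unit vector of a coordinate $\alpha$, which is one of the $r_i$ or $p_x$. We write $v_x$ for that of $p_x$. Define
$$h_{ij}(t)=u_i\cdot e^{tA}u_j,\qquad k_{ij}=2\gamma_i\gamma_jh_{ij}^2,\qquad \rho_{\alpha j}(t)=2\gamma_j(v_\alpha\cdot e^{tA}u_j)^2 .$$
Momentum reversal gives $k_{ij}=k_{ji}$ and $\rho_{\alpha j}=2\gamma_j(u_j\cdot e^{tA}v_\alpha)^2$. Writing $*$ for convolution in time together with summation over bonds, Duhamel's formula for (6) yields
$$2\gamma\theta_i=I_i+(k*\theta)_i\quad(i\text{ interior}),\qquad I_i(t)=\gamma_i\,u_i\cdot e^{tA}\mathbf C(0)e^{tA^T}u_i, \tag{7}$$
$$T_x(t)=v_x\cdot e^{tA}\mathbf C(0)e^{tA^T}v_x+(\rho*\theta)_x(t). \tag{8}$$

Appendix A shows that $e^{tA}\to0$ on $H$. Integrating the energy loss therefore gives
$$2\sum_j\gamma_j\int_t^\infty(u_j\cdot e^{t'A}z)^2dt'=|e^{tA}Pz|^2. \tag{9}$$
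Put
$$K_{ij}(t)=\int_t^\infty k_{ij},\qquad w_{ij}=K_{ij}(0),\qquad M_{ij}=\int_0^\infty K_{ij},\qquad \bar\rho_{\alpha j}=\int_0^\infty\rho_{\alpha j}.$$
By (9), $\sum_jw_{ij}$ equals $2\gamma$ on interior bonds and $\lambda$ on end bonds. Also, $\sum_j\bar\rho_{\alpha j}$ equals $1$ for a momentum and $1-1/n$ for a stretch.

**Lemma 3** (Appendix A).

(a) $\sum_jK_{ij}(t)\le C(1+t)^{-3/2}$ *and* $|e^{tA}Pv_\alpha|^2=\sum_j\int_t^\infty\rho_{\alpha j}\le C(1+t)^{-1/2}$.

(b) *The sums of $M_{ij}$, or of $\bar\rho_{\alpha j}$, over bonds $j$ at distance at least $L$ from $i$, or from $\alpha$, are at most $C(1+L)^{-1/2}$.*

(c) $m_i:=\sum_jM_{ij}=1+O(d_i^{-1/2})$.

(d) $k_{ii}(t)\ge c$ *and* $k_{i,i+1}(t)\ge c$ *for* $t\le c$.

Let $Q=2\gamma-w$ on the interior bonds. By (d), the matrix $G=Q^{-1}=(2\gamma)^{-1}\sum_m(w/2\gamma)^m$ exists and is nonnegative. We extend it by zero to the end bonds. The resolvent kernel of (7) is nonnegative, with total mass $G$. Since $0\le I_i\le T_{\max}\sum_jK_{ij}$, comparison with constants gives $0\le\theta_i\le T_{\max}$.

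Let $\theta^{ss}$ solve $2\gamma\theta^{ss}=w\theta^{ss}$ in the interior, with end values $T_L,T_R$. Then $f=\theta-\theta^{ss}$ vanishes on the end bonds, and
$$2\gamma f=B+k*f,\qquad B(t)=I(t)-K(t)\theta^{ss}=O\big((1+t)^{-3/2}\big). \tag{10}$$
Thus $f\to0$ as $t\to\infty$, and
$$T^{ss}_x=(\bar\rho\,\theta^{ss})_x,\qquad J_N=\sum_jw_{0j}(\theta^{ss}_0-\theta^{ss}_j).$$
The steady state is exactly that of a resistor network with conductances $w_{ij}$.

We will often average a function with square-root singularities. Suppose that $|\psi'(y)|\le C\operatorname{dist}(y,Y)^{-1/2}$, where $Y\subset[0,1]$ has at most three points. Put $\delta=1+n\operatorname{dist}(y_i,Y)$. For $|j-i|=L$ we have $|\psi(y_j)-\psi(y_i)|\le Cn^{-1/2}\min(L^{1/2},L\delta^{-1/2})$. Summing over dyadic ranges of $L$, any weights $\pi_j\ge0$ with the tails in Lemma 3(b) satisfy
$$\sum_j\pi_j|\psi(y_j)-\psi(y_i)|\le Cn^{-1/2}\log(en/\delta). \tag{11}$$
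Summation by parts gives $|g'(y)|\le C\operatorname{dist}(y,2\mathbb Z)^{-1/2}$. So (11) applies to $\Theta$ with $Y=\{0,1\}$, and to $\mathcal G(y,\cdot)$ with $Y=\{0,1,y\}$. These functions are also Hölder continuous with exponent $1/2$.

Splitting the sum at $|j-x|=d_x/2$, we obtain in addition
$$\sum_j\bar\rho_{xj}\ell_j\le C\ell_x+Cd_x^{-1/2}\log n\le C\ell_x. \tag{12}$$

## 4. Steady state results

### 4.1 A solvable network

Let $h(z,t)$ be the amplitude $h_{z0}(t)$ of the infinite chain, and let $w(z)=2\gamma^2\int_0^\infty h(z,t)^2dt$. As in the image construction of [11], we fold these conductances onto the interval:
$$w^\star_{ij}=\sum_{z\in Z(i,j)}w(z),\qquad Z(i,j)=(i-j+2n\mathbb Z)\cup(i+j+1+2n\mathbb Z).$$

**Lemma 4** (Appendix B). *We have $\sum_zw(z)=2\gamma$. The symbol $\Omega(q)=\sum_zw(z)(1-\cos qz)$ is positive on $(0,\pi]$ and satisfies*
$$\Omega(q)=\bar\kappa q^{3/2}+Dq^2+O(q^{5/2}),\qquad D=\frac\gamma2-\frac1{4\gamma}.$$

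The matrix $2\gamma-w^\star$ on all $n$ bonds has eigenvectors $\cos\pi my_i$ and eigenvalues $\Omega(\pi m/n)$, for $0\le m<n$. Its inverse on vectors with zero sum is
$$\mathcal N_n(i,j)=g_n(i-j)+g_n(i+j+1),\qquad g_n(z)=\frac1n\sum_{m=1}^{n-1}\frac{\cos(\pi mz/n)}{\Omega(\pi m/n)}.$$
Since $\Omega\ge cq^{3/2}$, we have $|g_n(z)-g_n(z')|\le C|z-z'|^{1/2}$.

Put $\langle z\rangle=1+\operatorname{dist}(z,2n\mathbb Z)$. We use the expansions
$$\frac1{\Omega(q)}=\frac1{\bar\kappa q^{3/2}}-\frac D{\bar\kappa^2q}+O(q^{-1/2}),\qquad \sum_{m=1}^{n-1}\frac{\cos(\pi mz/n)}m=\log\frac n{\langle z\rangle}+O(1).$$
As $D/\bar\kappa^2=4\gamma^2-2$, they give
$$g_n(z)=\sqrt n\,g(z/n)+\frac2\pi(1-2\gamma^2)\log\frac n{\langle z\rangle}+O(1). \tag{13}$$
This is the source of the logarithm.

Define $R^\star$, $\Theta^\star$ and $G^\star$ by (1) and (2), with $\mathcal N_n$ in place of $\mathcal N$ and the bonds $0,N$ in place of the points $0,1$. Applying $2\gamma-w^\star$ shows that these are the resistance, the harmonic profile with end values $\pm\frac12$, and the Dirichlet Green's function of the network $w^\star$.

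By (13), $\mathcal N_n(i,j)=\sqrt n\,\mathcal N(y_i,y_j)+O(\log(en/\langle i-j\rangle))$. At the ends, more precisely,
$$\mathcal N_n(0,0)=\sqrt n[\mathcal N(0,0)+\varepsilon]+O(1),\qquad \mathcal N_n(0,N)=\sqrt n\,\mathcal N(0,1)+O(1).$$
Substituting, and noting that $\mathcal G_1(y,y')=\frac12+2\Theta(y)\Theta(y')$, we find
$$R^\star=\sqrt n(R+2\varepsilon)+O(1),\qquad \Theta_i^\star=\Big(1-\frac{2\varepsilon}R\Big)\Theta(y_i)+O\Big(\frac{\ell_i}{\sqrt n}\Big), \tag{14}$$
$$G^\star_{ij}=\sqrt n\,\mathcal G_\varepsilon(y_i,y_j)+O\Big(\ell_i+\ell_j+\log\frac{en}{\langle i-j\rangle}\Big),\qquad \mathcal G_\varepsilon=\mathcal G+\varepsilon\mathcal G_1. \tag{15}$$
The Hölder bound on $g_n$ also gives $|\Theta^\star_i-\Theta^\star_j|\le C\sqrt{|i-j|/n}$.

### 4.2 Comparison with the chain

The difference $V=w-w^\star$ contains the interference between direct and reflected waves, and all dependence on $\lambda$. It is symmetric, and its interior rows sum to zero. We show that it cannot change the logarithm. Call $\{i<n/2\}$ and $\{i\ge n/2\}$ the two halves of the chain.

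**Lemma 5** (Appendix C). *Let $W_{ij}=\sqrt{d_id_j}$ if $i,j$ lie in the same half, and $W_{ij}=n$ otherwise. Then $\sum_{i,j}W_{ij}|V_{ij}|\le C$.*

Let $\mathcal E(f,f')=\frac12\sum w_{ij}(f_i-f_j)(f'_i-f'_j)$ and $\mathcal E(f)=\mathcal E(f,f)$. Define $\mathcal E^\star$ likewise.

*The Green's function.* Let $f_0=f_N=0$. Cauchy–Schwarz gives
$$f_i^2\le[\mathcal N_n(i,i)-2\mathcal N_n(i,0)+\mathcal N_n(0,0)]\,\mathcal E^\star(f).$$
Using the nearer end, we get $f_i^2\le C\sqrt{d_i}\,\mathcal E^\star(f)$. Lemma 3(d) gives $f_i^2\le Cd_i\,\mathcal E(f)$.

Now $\mathcal E^\star(f)-\mathcal E(f)=\sum V_{ij}f_if_j$. Use the first bound on $f$ where $\max(d_i,d_j)>L$, and the second elsewhere. Lemma 5 then gives
$$\mathcal E^\star(f)\le\mathcal E(f)+CL^{-1/4}\mathcal E^\star(f)+C\,\mathcal E(f).$$
Fixing $L$ large yields $\mathcal E^\star(f)\le C\mathcal E(f)$. By the maximum principle,
$$0\le G_{ij}\le G_{jj}=\sup_f\frac{f_j^2}{\mathcal E(f)}\le C\sqrt{d_j}, \tag{16}$$
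and the same holds for $G^\star$. The identity $G-G^\star=GVG^\star$ and Lemma 5 now show that $G_{ij}-G^\star_{ij}=O(1)$. **Hence (15) also holds for $G$.**

*The profile.* Write $\theta^{ss}=\overline T+\delta T\,\Theta^n$, where $\Theta^n$ has end values $\pm\frac12$. Then
$$\Theta^n-\Theta^\star=G\omega,\qquad \omega_i=\sum_jV_{ij}(\Theta_j^\star-\Theta_i^\star).$$
For interior $i$ the row sum of $V$ vanishes, so in $\omega_i$ we may replace $\Theta_i^\star$ by its value at the nearer end. The Hölder bound on $\Theta^\star$ then gives
$$\sum_{i\text{ interior}}\sqrt{d_i}\,|\omega_i|\le Cn^{-1/2}\sum_{i,j}W_{ij}|V_{ij}|\le Cn^{-1/2}. \tag{17}$$
By (16), $\Theta^n-\Theta^\star=O(n^{-1/2})$, so the expansion in (14) also holds for $\Theta^n$. Applying $\bar\rho$ and using (11) and (12) proves (4).

*The current.* Since $\Theta^n-\Theta^\star$ vanishes at the ends, $J_N/\delta T=\mathcal E(\Theta^n,\Theta^\star)$ and $1/R^\star=\mathcal E^\star(\Theta^n,\Theta^\star)$. Therefore
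$$\frac{J_N}{\delta T}-\frac1{R^\star}=-\sum_i\Theta^n_i\omega_i .$$
On the two halves, $\Theta^n_i=\pm\frac12+O(\sqrt{d_i/n})$, with no remainder on the end bonds. By (17), the remainder contributes $O(1/n)$. In the contribution of $\pm\frac12$, pairs $i,j$ in the same half cancel by antisymmetry. The other pairs contribute $O(1/n)$ by Lemma 5.

Thus $\delta T/J_N=R^\star+O(1)$, and (14) gives (3). This proves Theorem 1. ∎

## 5. Time evolution of the temperature profile

We prove Theorem 2 by Laplace inversion. We first remove very long flights, which allows the contour to be moved into the left half-plane.

### 5.1 Truncation

Put $t_*=n^{4/3}$. Let $k^*(dt)$ be obtained from $k(t)dt$ by moving all mass beyond $t_*$ to the point $t_*$. Let $B^*$ and $\rho^*$ be $B$ and $\rho$ set to zero for $t>t_*$. Let $f^*$ solve (10) with $k^*$ and $B^*$.

The difference $f-f^*$ solves the truncated equation with source $(k-k^*)*f+B-B^*$, which is $O(t_*^{-3/2})=O(n^{-2})$. The truncated resolvent is still nonnegative with total mass $G$, whose row sums are $O(n^{3/2})$. Hence $f-f^*=O(n^{-1/2})$.

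Denote Laplace transforms by hats and put $s=\sigma n^{-3/2}$. For $\tau\ge\tau_0$, (8) and Lemma 3(a) give
$$T_x(n^{3/2}\tau)=T_x^{ss}+\int_{\operatorname{Re}\sigma=1}e^{\sigma\tau}\big(\hat\rho^*(s)F\big)_x\frac{d\sigma}{2\pi\mathrm i}+O(n^{-1/2}), \tag{18}$$
$$F=n^{-3/2}\big[2\gamma-\hat k^*(s)\big]^{-1}\hat B^*(s).$$
The inverse is taken on the interior bonds. The functions $\hat k^*$, $\hat B^*$ and $\hat\rho^*$ are entire.

### 5.2 Low frequencies

Let $|\sigma|\le n^{1/10}$, with $\sigma$ on or to the right of $\mathcal C$. We have
$$2\gamma-\hat k^*(s)=Q+sM^*(s),\qquad M^*(s)=\int_0^{t_*}e^{-st}K(t)\,dt .$$
With $\bar G=n^{-3/2}G$, this gives
$$F=\bar G\big(\hat B^*-\sigma M^*F\big). \tag{19}$$
Put $\bar B=\int_0^\infty B\,dt$. By Lemma 3(a), the differences $M^*-M$, $\hat B^*-\bar B$ and $\hat\rho^*-\bar\rho$ have absolute row sums $O(t_*^{-1/2}+|s|t_*^{1/2})=O(n^{-2/3})$.

Identify vectors with step functions on the cells, and let matrices act on $L^2(0,1)$ through cell averages. Write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_\ell=\sup|f(y)|/\ell(y)$, where $\ell(y)=\ell_i$ on cell $i$. Call an operator *small* if its norm from $\|\cdot\|$ to $\|\cdot\|_\ell$ is $O(n^{-1/2})$. By Cauchy–Schwarz, any integral kernel bounded by
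$$Cn^{-1/2}\big[\ell(y)+\ell(y')+\log(e/|y-y'|)\big]$$
is small. We need two estimates.

**First, $\bar GM^*-\mathcal G_\varepsilon$ is small.** The operator $\bar G-\mathcal G_\varepsilon$ is small by (15). The kernel of $\bar G$ is bounded, and $\|M\|\le C$ because $M$ is symmetric with bounded row sums. It remains to treat $\mathcal G_\varepsilon(M-1)$. For $y'$ in cell $j$, its kernel is, up to $O(n^{-1/2})$,
$$\sum_iM_{ij}\big[\mathcal G_\varepsilon(y,y_i)-\mathcal G_\varepsilon(y,y_j)\big]+(m_j-1)\,\mathcal G_\varepsilon(y,y_j).$$
The sum is controlled by (11). The last term is $O(\ell_j/\sqrt n)$, by Lemma 3(c) and the bound $|\mathcal G_\varepsilon(y,y_j)|\le C(\sqrt{d_j/n}+|\varepsilon|)$.

**Second, with $f^\varepsilon=f^0+2\varepsilon\,\delta T\,\Theta/R$,**
$$\|\bar G\hat B^*-\mathcal G_\varepsilon f^\varepsilon\|_\ell\le Cn^{-1/2}. \tag{20}$$
To see this, write $\bar B=\int_0^\infty I\,dt-M\theta^{ss}$. The matrix $\mathbf C(0)$ is diagonal with entries $T^0_\alpha$, minus a rank-one matrix caused by the constraint $\sum r_i=0$. The latter has stretch entries $T_i^0T_j^0/\sum_lT_l^0$, so its trace is at most $T_{\max}$. By (9), it contributes $O(1/n)$ to $\bar G\bar B$.

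The diagonal part contributes $\frac12\sum_\alpha\bar\rho_{\alpha i}T_\alpha^0$ to $\int I_i\,dt$. This is at most $T_{\max}m_i$, so we may replace $\bar G$ by $\mathcal G_\varepsilon$ when acting on it. Applying (11) to the sum over $i$, for each $\alpha$, gives $\mathcal G_\varepsilon T^0+O(n^{-1/2})$. Finally, the first estimate and Sec. 4.2 show that $\bar GM\theta^{ss}$ equals $\mathcal G_\varepsilon[\overline T+\delta T(1-2\varepsilon/R)\Theta]$ up to $O(n^{-1/2})$ in $\|\cdot\|_\ell$. This proves (20).

By the first estimate, $1+\sigma\bar GM^*$ differs from $1+\sigma\mathcal G$ by $O(n^{-2/5}\log n)$ in operator norm. It therefore has a uniformly bounded inverse, and $\|F\|\le C$. Equation (19) becomes
$$\|F-\mathcal G_\varepsilon(f^\varepsilon-\sigma F)\|_\ell\le C(1+|\sigma|)\,n^{-1/2}.$$
Let $\tilde F$ be the exact solution of $\tilde F=\mathcal G_\varepsilon(f^\varepsilon-\sigma\tilde F)$. Subtracting, we first bound $\|F-\tilde F\|$. Since $\mathcal G_\varepsilon$ maps $L^2$ boundedly to $L^\infty$, we then obtain
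$$\|F-\tilde F\|_\ell\le C(1+|\sigma|)^2n^{-1/2}.$$
Expansion in $\varepsilon$ gives $\tilde F=F_0+\varepsilon F_1+O((1+|\sigma|)^C\varepsilon^2)$, uniformly in $y$.

Now apply $\hat\rho^*$. Use (12) for $F-\tilde F$. For $\tilde F=\mathcal G_\varepsilon(f^\varepsilon-\sigma\tilde F)$, use (11) in the first variable of $\mathcal G_\varepsilon$. The result is
$$\big(\hat\rho^*F\big)_x=(F_0+\varepsilon F_1)(x/n)+O\big((1+|\sigma|)^C\ell_x/\sqrt n\big). \tag{21}$$

### 5.3 High frequencies

We claim that, for real $\nu$ and complex $f$ with $f_0=f_N=0$,
$$\big|\langle f,(2\gamma-\hat k^*(\mathrm i\nu))f\rangle\big|\ge c\min(|\nu|,1)\,|f|^2. \tag{22}$$
Put $\Delta_{ij}(t)=f_i-e^{-\mathrm i\nu t}f_j$. The real part of the scalar product is
$$\mathcal R=\tfrac12\sum_{i,j}\int|\Delta_{ij}|^2\,k^*_{ij}(dt).$$
The terms $i=j$ and Lemma 3(d) give $\mathcal R\ge c\min(\nu^2,1)|f|^2$. This proves (22) except for small $\nu$.

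The imaginary part is $\sum_{i,j}\int\sin(\nu t)\operatorname{Re}(\bar f_if_j)\,k^*_{ij}(dt)$, and
$$\operatorname{Re}(\bar f_if_j)=|f_i|^2\cos\nu t+O(|f_i||\Delta_{ij}|).$$
By Lemma 3(a), both $\sin^2\nu t$ and $|\sin\nu t\cos\nu t-\nu t|$ have integral $O(|\nu|^{3/2})$ against $\sum_jk^*_{ij}$. Also $\sum_j\int t\,k^*_{ij}(dt)\ge c$. Cauchy–Schwarz therefore bounds the modulus of the imaginary part from below by
$$(c|\nu|-C|\nu|^{3/2})|f|^2-C\mathcal R .$$
This proves (22) for small $\nu$ as well.

Now let $|\sigma|\ge n^{1/10}$ and $-\log^2n\le\operatorname{Re}\sigma\le1$. Then $|\operatorname{Im}s|\ge n^{-7/5}/2$ and $|\operatorname{Re}s|\,t_*\le1$. The real part of $s$ changes $\hat k^*$ by $O(n^{-3/2}\log^2n)$ in norm. So (22) gives
$$\big\|[2\gamma-\hat k^*(s)]^{-1}\big\|\le Cn^{7/5}.$$

### 5.4 Inversion

By Secs. 5.2 and 5.3, we can move the contour in (18) to
$$\operatorname{Re}\sigma=-\min\big(\bar\kappa\mu_1/2+|\operatorname{Im}\sigma|,\ \log^2n\big).$$
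The horizontal connecting segments vanish by the Riemann–Lebesgue lemma.

On the vertical parts, $[2\gamma-\hat k^*]^{-1}$ has norm at most $n^C$. By Plancherel, so does the $L^2$ norm of each of $\hat\rho^*$ and $\hat B^*$ along these lines. The vertical parts therefore contribute at most $n^Ce^{-\tau_0\log^2n}$.

On the slanted part we use (21). Its error integrates to $O(\ell_x/\sqrt n)$, uniformly for $\tau\ge\tau_0$. Extending the integral of $F_0+\varepsilon F_1$ to all of $\mathcal C$ costs again at most $n^Ce^{-\tau_0\log^2n}$. Adding (4) and comparing with (5) proves Theorem 2. ∎

## 6. Green–Kubo identity for a general fractional power

Let $\lambda_l=(\pi l)^2$, and replace the exponent $3/4$ in $\mathbb L$ by $\beta$. Let $\psi_k$ now be the normalized Dirichlet eigenfunctions that are odd about $y=\frac12$, with eigenvalues $\mu_k$ and cosine coefficients $\chi_{kl}$. In [5], equating the equilibrium current variance with the conductance led to the following conjecture, which was tested numerically.

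**Proposition 6.** *For $\frac12<\beta<\frac32$, with all sums over $l$ restricted to odd values,*
$$8\sum_l\lambda_l^{\beta-2}-8\sum_k\frac1{\mu_k}\Big(\sum_l\chi_{kl}\lambda_l^{\beta-1}\Big)^2=\Big(8\sum_l\lambda_l^{-\beta}\Big)^{-1}.$$

*Proof.* Give the odd functions the scalar product $\mathcal D(f,f')=\sum_l\lambda_l^\beta f_lf'_l$. Since $\beta>\frac12$, the functional $f(0)=\sqrt2\sum_lf_l$ is continuous. Its kernel has the orthonormal basis $\psi_k/\sqrt{\mu_k}$. The orthogonal complement is spanned by the function $\Theta_\beta$ with coefficients $\lambda_l^{-\beta}/(2\sqrt2\sum_{l'}\lambda_{l'}^{-\beta})$, which satisfies $\Theta_\beta(0)=\frac12$.

The function $f=\frac12-y$ has coefficients $2\sqrt2/\lambda_l$, so it has finite norm for $\beta<\frac32$. Its component in the complement is $\Theta_\beta$, because $f(0)=\frac12$. Parseval's identity gives
$$\mathcal D(f,f)-\sum_k\frac{\mathcal D(f,\psi_k)^2}{\mu_k}=\mathcal D(\Theta_\beta,\Theta_\beta),$$
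which is the claim. ∎

## 7. Conclusions

We have proved the fractional description of the open HCME with fixed ends, at every site and for all macroscopic times bounded away from zero, and we have found its leading correction. The bulk dynamics contains a diffusive term $Dq^2$ in addition to the fractional one. Near a wall the profile has a square-root singularity. There the diffusive term contributes equally on every scale between the lattice spacing and $N$, and so produces a logarithmic contact resistance. Wave interference at the wall and the bath coupling change the resistance only by $O(1)$.

The correction changes sign at $\gamma=1/\sqrt2$, where the bulk error drops to $O(N^{-1/2})$. At other values it can be mistaken for a power law: the local exponent of $\log N/\sqrt N$ is $-\frac12+1/\log N$, which is close to $-\frac13$ for $N\approx400$.

Our results concern averaged temperatures and currents. We have not computed the $O(1)$ term in (3), treated free ends, or addressed the conjecture of [5] on long-range energy correlations.

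## Appendix A. Decay estimates

Let $z(t)=(r,p)=e^{tA}z(0)\in H$. Since $\frac d{dt}|z|^2=-2p\cdot\Gamma p$, we have $\int_0^\infty|\nabla p|^2dt\le C|z(0)|^2$. Moreover,
$$\frac d{dt}(r\cdot\nabla p)=|\nabla p|^2-|\dot p|^2-\dot p\cdot\Gamma p,\qquad |\Gamma p|\le C|\nabla p|.$$
Integrating gives $\int_0^\infty|\dot p|^2dt\le C|z(0)|^2$. The quantity $|Az|^2=|\nabla p|^2+|\dot p|^2$ is thus integrable, and it is nonincreasing. Hence $\|Ae^{tA}\|\le C(1+t)^{-1/2}$.

Because $p$ vanishes at the walls and $r$ has zero sum,
$$\|z\|_\infty^2\le C|z|\big(|\nabla p|+|\nabla^Tr|\big)\le C|z||Az|\le C(1+t)^{-1/2}|z(0)|^2.$$
Transposing gives $|e^{tA}Pv_\alpha|^2\le C(1+t)^{-1/2}$. For $\alpha=r_i$ we have $u_i=-APv_\alpha$. Splitting $t$ into two halves then gives $|e^{tA}u_i|^2\le C(1+t)^{-3/2}$. Together with (9), this proves (a).

The matrix $A$ is bounded and couples only nearest neighbours. By the power series, for $t\le cL$ the part of $e^{tA}v_\alpha$ or $e^{tA}u_i$ at distance at least $L$ has norm $O(e^{-L})$. Later times are controlled by (a). This proves (b).

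By (9), $m_i=\gamma_i\int_0^\infty|e^{tA}u_i|^2dt$. For $t\le cd_i$, the integrand agrees with that of the infinite chain up to $O(e^{-cd_i})$, again by the power series. Later times contribute $O(d_i^{-1/2})$ in both systems. On the infinite chain, mode $k$ has stiffness $a=2-2\cos k$ and friction $\gamma a$. After a unit kick, its squared velocity and squared stretch each integrate to $1/(2\gamma a)$. Since $u_i$ has spectral weight $a$, the infinite-chain value of $m_i$ is exactly $1$. This proves (c).

Finally, (d) follows from $h_{ii}(0)\ge1$, $h_{i,i+1}(0)=-1$ and $\|A\|\le C$.

## Appendix B. Expansion of the symbol

In this appendix $\langle\cdot\rangle$ denotes the average over $k\in[-\pi,\pi]$. Let $q_a(t)$ and $v_a(t)$ be the position and velocity of the mode with stiffness $a$ after a unit kick. Then $h(z,t)=\langle a\,v_a(t)e^{\mathrm ikz}\rangle$.

Integrating the time derivatives of $q_aq_b$, $q_av_b$, $v_aq_b$ and $v_av_b$ gives four linear equations, whose solution is
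$$\int_0^\infty v_av_b\,dt=\frac{2\gamma ab}\Delta,\qquad \Delta=(a-b)^2+2\gamma^2ab(a+b).$$
Evaluate $a$ and $b$ at $k\mp q/2$. Then $\sum_zw(z)\cos qz=\langle4\gamma^3a^2b^2/\Delta\rangle$, which equals $2\gamma$ at $q=0$. Subtracting from $2\gamma=\frac\gamma2\langle a+b\rangle$ gives
$$\Omega(q)=\frac\gamma2\Big\langle\frac{(a-b)^2(a+b+2\gamma^2ab)}\Delta\Big\rangle>0 .$$

Put $S=\sin(q/2)$ and $X=1-\cos k$. We have
$$(a-b)^2=16S^2X(2-X),\qquad a+b=4\big(1-\cos\tfrac q2\cos k\big),\qquad ab=4\big(\cos\tfrac q2-\cos k\big)^2.$$
Write $\Omega=2\gamma S^2\langle\Phi\rangle$ and let $q$ be small. For $|k|\ge2q$, replacing $a+b$ by $4X$ and $ab$ by $4X^2$ makes a relative error $O(q^2/k^2)$. It turns $\Phi$ into
$$\Phi_0=\frac{X(2-X)(1+2\gamma^2X)}{S^2(2-X)+2\gamma^2X^2}\le\frac{Ck^2}{q^2+k^4}.$$
For $|k|\le2q$, both $\Phi$ and $\Phi_0$ are bounded. Since $\langle q^2/(q^2+k^4)\rangle=O(q^{1/2})$, we obtain $\langle\Phi-\Phi_0\rangle=O(q^{1/2})$. Replacing $S^2(2-X)$ by $2S^2$ makes an error of the same order. Hence
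$$\langle\Phi\rangle=\Big\langle\frac X{S^2+\gamma^2X^2}\Big\rangle+\Big\langle\frac{(4\gamma^2-1-2\gamma^2X)X^2}{2(S^2+\gamma^2X^2)}\Big\rangle+O(q^{1/2}).$$

Using $\langle(X+u)^{-1}\rangle=[u(u+2)]^{-1/2}$ with $u=\mathrm iS/\gamma$, the first average is $\frac12\gamma^{-3/2}S^{-1/2}+O(q^{1/2})$. Using $\langle X\rangle=1$, the second is $1-1/(2\gamma^2)+O(q^{1/2})$. Therefore
$$\Omega=\gamma^{-1/2}S^{3/2}+(2\gamma-1/\gamma)S^2+O(q^{5/2}),$$
which proves Lemma 4.

## Appendix C. Interference and the bath coupling

**The infinite chain.** Define $\xi(s)$ by $4\sinh^2(\xi/2)=s^2/(1+\gamma s)$ and $\operatorname{Re}\xi>0$. The Fourier integral of Appendix B gives
$$\hat h(z,s)=\frac s{1+\gamma s}\Big[\delta_{z0}-\tanh(\xi/2)\,e^{-\xi|z|}\Big].$$
Near zero, $\xi=s-\gamma s^2/2+O(s^3)$ is analytic. On the axis $s=\mathrm i\nu$ we have $\operatorname{Re}\xi\ge c\min(\nu^2,1)$, and $e^{-\xi}=O(1/|\nu|)$ at infinity. So $|\hat h(0,\mathrm i\nu)|\le C/(1+|\nu|)$. For $z\ne0$,
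$$|\hat h(z,\mathrm i\nu)|\le\begin{cases}C\nu^2e^{-c\nu^2|z|},&|\nu|\le1,\\ C|\nu|^{-1}e^{-c|z|},&|\nu|>1.\end{cases} \tag{C1}$$

Put $L=1+|z|+|z'|$ and $d=\big||z|-|z'|\big|$. We claim that
$$\Big|\int_0^\infty h(z,t)h(z',t)\,dt\Big|\le\frac{CL^{-5/2}}{1+d^2/L}. \tag{C2}$$
Apply Plancherel and insert a smooth cutoff around $\nu=0$. The frequencies away from zero contribute $O(e^{-cL})$. Near zero, use $\upsilon=\operatorname{Im}\xi$ as the integration variable. For $z,z'\neq0$, the integrand is $e^{\pm\mathrm id\upsilon}$ times a smooth amplitude $O(\upsilon^4)\,e^{-(L-1)\operatorname{Re}\xi}$. The $m$th derivative of this amplitude has $L^1$ norm $O(L^{(m-5)/2})$. Using $m=0$, and integrating by parts with $m=2$, gives (C2).

If exactly one of $z,z'$ is zero, the amplitude is $O(\upsilon^3)$ and $d=L-1$. Three integrations by parts then give $O(L^{-7/2})$, as required. The case $z=z'=0$ is immediate.

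**The case $\lambda=\gamma$.** Here $\Gamma=\gamma\nabla^T\nabla$, and odd reflection at the walls gives the exact amplitude $h^0_{ij}=\sum_{z\in Z(i,j)}h(z,\cdot)$. Thus $2\gamma^2\|h^0_{ij}\|_2^2-w_{ij}^\star$ is $2\gamma^2$ times the sum of the integrals in (C2) over distinct $z,z'\in Z(i,j)$.

For fixed $i$, each integer lies in $Z(i,j)$ for exactly one $j$. Two integers can lie in the same $Z(i,j)$ only if $z+z'\equiv2i+1$ or $z\equiv z'$ modulo $2n$. A pair of the first kind therefore occurs for at most one $(i,j)$, and a pair of the second kind for $n$ of them.

Consider pairs with $L\ge n/2$.

- Pairs of the first kind contribute at most $C\sum_{L\ge n/2}L^{-2}=O(1/n)$, after summing (C2) over $d$.
- Pairs of the second kind with equal signs have $d=2nm$, $m\ge1$. They contribute at most $Cn\sum_{L\ge n/2}L^{-5/2}\sqrt L/n=O(1/n)$.
- Pairs of the second kind with opposite signs have $L=1+2nm$. They contribute at most $Cn\sum_m(nm)^{-2}=O(1/n)$.

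Since $W_{ij}\le n$, the weighted total is $O(1)$.

If $L<n/2$, then up to reflection of the chain, $i$ and $j$ both lie in the left half and $\{z,z'\}=\{i-j,\,i+j+1\}$. For $i\le j$ we have $L=2j+2$ and $d=2i+1$. The weighted total is at most
$$C\sum_j(j+1)^{-2}\sum_{i\le j}\frac{\sqrt{i+1}}{1+i^2/(j+1)}\le C\sum_j(j+1)^{-5/4}<\infty .$$
This proves Lemma 5 for $\lambda=\gamma$.

**General $\lambda$.** Define $b(\nu,L)=(\nu^2+1/n)e^{-c\nu^2L}$ for $|\nu|\le1$, and $b(\nu,L)=|\nu|^{-1}e^{-cL}$ otherwise. Summing (C1) over images gives $|\hat h^0_{ij}|\le Cb(\nu,|i-j|)$ for $i\ne j$, and $|\hat h_{ii}^0|\le C/(1+|\nu|)$. In particular, $\|h^0_{ij}\|_2\le C\langle i-j\rangle^{-5/4}$.

Changing $\lambda$ is a rank-two perturbation of $A$. With $\partial=\{0,N\}$, the resolvent identity gives
$$\hat h=\hat h^0-(\lambda-\gamma)\,\hat h^0_{\cdot\partial}\,E\,\hat h^0_{\partial\cdot},\qquad E=\big[1+(\lambda-\gamma)\hat h^0_{\partial\partial}\big]^{-1}=1-(\lambda-\gamma)\hat h_{\partial\partial}. \tag{C3}$$
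For $l\in\partial$, take the scalar product of $u_l$ with $(\mathrm i\nu-A)^{-1}u_l$. This gives $\operatorname{Re}\hat h_{ll}\ge\lambda(|\hat h_{0l}|^2+|\hat h_{Nl}|^2)$. Hence the entries of $\hat h_{\partial\partial}$ are at most $1/\lambda$, and $E$ is bounded. The formula for the inverse of a $2\times2$ matrix then gives $|E_{0N}|\le C|\hat h^0_{0N}|\le Cb(\nu,N)$.

Let $L_{ij}=\min(i+j+1,\,2n-1-i-j)$ be the length of the shortest reflected path. For interior $i,j$, (C3) yields $|\hat h_{ij}-\hat h^0_{ij}|\le Cb(\nu,L_{ij})^2$, with a smaller constant $c$ in $b$. Hence $\|h_{ij}-h^0_{ij}\|_2\le CL_{ij}^{-9/4}$. Since $L_{ij}\ge\langle i-j\rangle$ and $W_{ij}\le CL_{ij}$,
$$W_{ij}\,\big|w_{ij}-2\gamma^2\|h_{ij}^0\|_2^2\big|\le C\langle i-j\rangle^{-5/4}L_{ij}^{-5/4}.$$
The pair $(i-j,L_{ij})$ determines $(i,j)$ up to two choices, so the sum over $i,j$ is bounded.

For the end rows, (C3) gives $\hat h_{\partial\cdot}=E\,\hat h^0_{\partial\cdot}$. Hence $w_{0j}\le C(1+j)^{-5/2}$, and the same bound holds for $w^\star_{0j}$. Their sum against $W_{0j}$ is bounded. The other end row and the two end columns follow by symmetry. This completes the proof of Lemma 5. ∎
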